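# Single-Exponential Flow-Augmentation in Undirected Graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $G$ be an undirected graph with terminals $s$ and $t$. Flow-augmentation asks for a random set of new edges that turns an unknown minimal $(s,t)$-cut of size at most $k$ into a minimum one. The best known success probability is $2^{-O(k\log k)}$ for edge cuts, and $2^{-O(k^4\log k)}$ for vertex cuts. We obtain the following results.

1. A polynomial time algorithm achieves success probability $2^{-O(k)}$ for edge cuts as well as vertex cuts. It can be derandomized in $2^{O(k)}n^{O(1)}$ time.
2. This is optimal up to the constant in the exponent: no distribution on sets of new edges can guarantee more than $O(k^{3/2}4^{-k})$.
3. Among the $(s,t)$-cuts, or the odd cycle transversals, of cardinality at most $k$, one of minimum weight can be found deterministically in $2^{O(k)}n^{O(1)}$ time.

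## 1 Introduction

This paper studies flow-augmentation in undirected graphs. The task is to raise the $(s,t)$-max-flow, by inserting edges, until it equals the size of a minimal cut that the algorithm does not know. The inserted edges must leave that cut intact.

**Definition 1.** Let $Z$ be an inclusion-minimal edge cut or vertex cut between $s$ and $t$ in $G$. For a set $A$ of vertex pairs, let $G+A$ be the graph in which these pairs are added as edges of infinite capacity. We say that $A$ is *augmenting for $Z$* if $Z$ is an $(s,t)$-cut of minimum cardinality in $G+A$, among cuts of the same kind.

Kim, Kratsch, Pilipczuk and Wahlström [14] introduced this problem. For edge cuts of size at most $k$, they sample an augmenting set with probability $2^{-O(k\log k)}$. They later obtained probability $2^{-O(k^4\log k)}$ for directed graphs [13], and vertex cuts are handled by applying that theorem after splitting vertices.

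An algorithm built on flow-augmentation pays the inverse of this probability in its running time. By comparison, there are only $4^k$ important separators of size at most $k$ [5, 19], but they do not suffice when cuts carry weights. This leads to the following question.

*Can every minimal $(s,t)$-cut of size at most $k$ in an undirected graph be made minimum with probability $2^{-O(k)}$? If so, does the same hold for vertex cuts?*

We show that both answers are yes.

**Theorem 2.** There is a randomized polynomial time algorithm that, given an undirected multigraph $G$, vertices $s,t$ and an integer $k\ge2$, outputs a set $A$ with the following property. For each minimal edge cut $Z$ of size at most $k$, the set $A$ is augmenting for $Z$ with probability at least $2^{-13k-O(\log^2k)}$. The same holds for minimal vertex cuts, with probability at least $2^{-20k-O(\log^2k)}$.

The random choices can be removed.

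**Theorem 3.** For either kind of cut, one can deterministically compute in $2^{O(k)}(m+n)^{O(1)}$ time a family of $2^{O(k)}(\log(m+n))^{O(\log k)}$ sets that contains an augmenting set for every minimal cut of size at most $k$.

An exponential loss is unavoidable, whatever the running time.

**Theorem 4.** For every $k\ge2$ there is a graph in which, for either kind of cut and any distribution of $A$, some minimal cut of size $k$ is augmented with probability $O(k^{3/2}4^{-k})$.

We give two applications. The first improves the $2^{O(k\log k)}$ dependence that [14] gives for weighted edge cuts.

**Theorem 5.** Given an undirected graph with positive weights and an integer $k$, each of the following can be found, or shown not to exist, in deterministic time $2^{O(k)}$ times a polynomial in the input size:

- a lightest $(s,t)$-cut among those with at most $k$ edges;
- a lightest $(s,t)$-cut among those with at most $k$ vertices;
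- a lightest odd cycle transversal among those with at most $k$ vertices.

**Theorem 6.** There is a randomized polynomial time algorithm that, given a digraph $G$, vertices $s,t$ and integers $k,b$, outputs a set $A$ of infinite-capacity arcs with the following property. Let $Z$ be a minimal directed $(s,t)$-cut of size at most $k$, such that at most $b$ arcs enter the set reachable from $s$ in $G-Z$. Then $Z$ is a minimum $(s,t)$-cut of $G+A$ with probability $2^{-O(k+b)}$. For Eulerian digraphs this gives $2^{-O(k)}$.

A related technique is the construction of bounded flow preservers by Bansal, Choudhary, Dhanoa and Wardhan [2], which builds on [3]. It computes an extremal min-cut, moves the source set one step past it, and repeats. Auxiliary edges attached along the resulting nested cuts raise the flow, and each added unit costs only a constant factor.

Our scheme also steps through nested cuts. Instead of being minimum, the cuts must have a guessed *profile*. A locality property lets us compute the nearest such cut greedily, and a profile takes only $O(k)$ bits to guess. The scheme needs the vertices to be arranged in $O(k)$ sequences, each meeting the source side of $Z$ in a prefix. We build these sequences by a recursion that removes a third of $Z$ at each level, so the costs form a geometric series.

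We do not obtain a single-exponential bound for general digraphs. Also, our sampler takes polynomial time, whereas that of [14] takes $k^{O(1)}(m+n)$ time.

### 1.1 Existing Works

Flow-augmentation underlies a dichotomy theorem for Boolean constraint satisfaction [15] and the fixed-parameter tractability of several weighted separation problems [16]. Recent uses include diverse minimum cuts [7] and cuts of exact weight [18]. Anand, Saranurak and Wang [1] gave a rooted version with probability $2^{-\mathrm{poly}(k)}n^{-o(1)}$, and applied it to fault-tolerant strong connectivity oracles. Other general tools for small undirected cuts are treewidth reduction [20] and unbreakable decompositions [6]. The latter are computed in $2^{O(k\log k)}n^{O(1)}$ time.

Several ingredients of our proof are classical. Karger [12] used tree packings to find a tree that crosses an unknown cut few times, and the three trees in Lemma 13 are those of Jaeger [11]. Our random marking is random separation [4]. Lemma 10 follows the pattern of deferred acceptance and of the lattice of stable matchings [9, 10]. Profiles were suggested by Postnikov's left and right degree vectors [24], and the layers in Lemma 11 play the role of the components of Picard and Queyranne [23]. For vertex cuts we use low points in a DFS tree [26], which Kosinas [17] has used to analyse vertex failures.

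## 2 Preliminaries

Let $G=(V,E)$ be an undirected multigraph with $n$ vertices, $m$ edges and distinct terminals $s,t$. Vertex cuts contain neither terminal. We use the following notation.

- $\delta(P)$: the set of edges with exactly one end in $P\subseteq V$.
- $N(P)$: the set of vertices outside $P$ that have a neighbour in $P$.
- $P\triangle Q$: the symmetric difference of $P$ and $Q$.
- $\widehat G$: the graph obtained by identifying $s$ and $t$, keeping all edges.
- *Shore*: a set $S$ with $s\in S$ and $t\notin S$ such that $G[S]$ and $G[V\setminus S]$ are connected.
- *Rooted forest*: a spanning forest of $G$ with exactly two trees, rooted at $s$ and at $t$. These are the spanning trees of $\widehat G$.
- *Chain partition* of a set $W$: a partition of $W$ into sequences $C_1,\dots,C_q$, called chains. Chains may be empty.
- *Prefix set*: a subset of $W$ that meets every chain in a prefix.

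A set of vertices *crosses* $P$ if it has an element in $P$ and an element outside $P$. Otherwise it lies *on one side* of $P$.

We may assume that the input graph is connected. Components without a terminal are irrelevant, and if $s,t$ lie in different components then the only minimal cut is empty. Inside the recursion, $s$ and $t$ may become disconnected.

To *guess* an object is to choose it uniformly at random. If a wrong guess makes a later step impossible, the algorithm stops and outputs $A=\emptyset$.

We need the following standard facts.

**Property 7.**

1. $\delta(P\triangle Q)=\delta(P)\triangle\delta(Q)$ for all $P,Q\subseteq V$.
2. A set $S$ with $s\in S$ and $t\notin S$ is a shore if and only if $\widehat G-\delta(S)$ is connected.
3. In a connected graph, the minimal edge cuts are the sets $\delta(S)$ where $S$ is a shore.
4. Each vertex of a minimal vertex cut $Z$ has a neighbour in the component of $s$, and one in the component of $t$, in $G-Z$.

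**Property 8** ([22, 27, 8])**.** A $2c$-edge-connected multigraph has $c$ edge-disjoint spanning trees, and they can be found in polynomial time.

## 3 Upper Bound of $2^{O(k)}$ Trials

This section proves Theorems 2 and 3.

### 3.1 Locality Property for Prefix Sets

Fix a chain partition $C_1,\dots,C_q$ of a set $W$, and a family $\mathcal E$ of subsets of $W$, with repetitions allowed. We call the members of $\mathcal E$ *hyperedges*. For a prefix set $P$ and an index $i$, define:

- $\mathrm{out}_i(P)$: the number of hyperedges $e$ crossing $P$ for which $C_i$ is the first chain that meets $e\cap P$.
- $\mathrm{in}_i(P)$: the number of hyperedges $e$ crossing $P$ for which $C_i$ is the first chain that meets $e\setminus P$.

Both $\sum_i\mathrm{out}_i(P)$ and $\sum_i\mathrm{in}_i(P)$ equal the number of hyperedges crossing $P$.

**Lemma 9.** Let $P\subseteq Q$ be prefix sets with $P\cap C_i=Q\cap C_i$. Then $\mathrm{out}_i(P)\ge\mathrm{out}_i(Q)$ and $\mathrm{in}_i(P)\le\mathrm{in}_i(Q)$.

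*Proof.* Let $e$ be counted by $\mathrm{out}_i(Q)$. The set $e\cap P$ is contained in $e\cap Q$ and still meets $C_i$. The set $e\setminus P$ contains $e\setminus Q$, so it is nonempty. Hence $e$ is counted by $\mathrm{out}_i(P)$.

Now let $e$ be counted by $\mathrm{in}_i(P)$. The set $e\setminus Q$ is contained in $e\setminus P$ and still meets $C_i$, and $e\cap Q\supseteq e\cap P$ is nonempty. Hence $e$ is counted by $\mathrm{in}_i(Q)$. ∎

A *profile of value $d$* consists of nonnegative integers $a_1,\dots,a_q,b_1,\dots,b_q$ with $\sum a_i=\sum b_i=d$. The number of such profiles is
$$\binom{q+d-1}{d}^2\le4^{q+d-1}.$$
Given a profile, a prefix set $P$ is *feasible* if $\mathrm{out}_i(P)=a_i$ and $\mathrm{in}_i(P)=b_i$ for all $i$. The next lemma shows that feasibility can be reached by repairing one chain at a time.

**Lemma 10 (Locality Lemma).** Feasible sets are closed under union and intersection. Given a prefix set $P$, one can in polynomial time find the least feasible set containing $P$, denoted $\mathrm{Near}(P)$, or report that no feasible set contains $P$.

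*Proof.* Suppose that $\mathrm{out}_i(R)\ge a_i$ and $\mathrm{in}_i(R)\le b_i$ for all $i$. Then
$$d\le\sum_i\mathrm{out}_i(R)=\sum_i\mathrm{in}_i(R)\le d,$$
so $R$ is feasible. The same holds if all the inequalities are reversed.

Let $P,Q$ be feasible. On each chain, $P\cap Q$ agrees with $P$ or with $Q$. By Lemma 9 it satisfies the first system of inequalities. Likewise, $P\cup Q$ satisfies the reversed system. Both are therefore feasible.

To compute $\mathrm{Near}(P)$, repeat the following. Choose $i$ with $\mathrm{out}_i(P)<a_i$ or $\mathrm{in}_i(P)>b_i$, and add the next vertex of $C_i$ to $P$. By Lemma 9, no feasible superset of $P$ agrees with $P$ on $C_i$. So every feasible superset contains the added vertex, and if $C_i$ has no next vertex then there is no feasible superset. When no such $i$ remains, $P$ is feasible. ∎

A *track* is a sequence of hyperedges, each with two distinct designated elements, called its *entry* and its *exit*. A track is *aligned* with a set $S$ if it has a member $e$ such that:

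- the entry of $e$ is in $S$, and the exit of $e$ is not;
- every earlier member is contained in $S$;
- every later member is disjoint from $S$.

**Lemma 11.** Let $S$ be an unknown prefix set crossed by exactly $d\ge1$ hyperedges. Given the chains, $\mathcal E$ and $d$, Algorithm 1 runs in polynomial time. With probability at least $4^{-(q+d-1)}$ it returns $d$ tracks aligned with $S$, in which no hyperedge is used twice.

**Algorithm 1: Computing tracks**

1. Guess a profile of value $d$, and let $P_0=\mathrm{Near}(\emptyset)$.
2. Given $P_g$, compute $\mathrm{Near}(P_g\cup\{v\})$ for each vertex $v$ that is the first of its chain outside $P_g$. Let $P_{g+1}$ be a smallest of these sets. If none exists, put $r=g$ and go to step 3.
3. Define layers $B_0=P_0$, $B_g=P_g\setminus P_{g-1}$ for $1\le g\le r$, and $B_{r+1}=W\setminus P_r$.
4. For each hyperedge meeting at least two layers, choose an entry in its first layer and an exit in its last layer.
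5. For $1\le g\le r$, pair the hyperedges whose exit is in $B_g$ with those whose entry is in $B_g$. Return the resulting sequences.

*Proof.* Assume that step 1 guesses the profile of $S$, so that $S$ is feasible.

We first show that no layer crosses $S$. Every feasible proper superset of $P_g$ contains one of the sets computed in step 2. Thus no feasible set lies strictly between $P_g$ and $P_{g+1}$, and none strictly contains $P_r$. We have $P_0\subseteq S$. Since $S\cup P_r$ is feasible, we also have $S\subseteq P_r$. For $1\le g\le r$, the set $(S\cap P_g)\cup P_{g-1}$ is feasible, so it equals $P_{g-1}$ or $P_g$. Hence $B_g$ lies on one side of $S$.

Each $P_g$ is crossed by exactly $d$ hyperedges. So the two collections in step 5 have equal size, and we obtain $d$ disjoint tracks leading from $B_0$ to $B_{r+1}$.

The first entry of a track is in $S$, and its last exit is not. Every other exit shares a layer with the next entry. Therefore some member of the track has its entry in $S$ and its exit outside $S$. Only $d$ hyperedges cross $S$, so no other member of that track crosses $S$. It follows that the earlier members lie in $S$ and the later members lie outside $S$. ∎

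### 3.2 Construction of a Chain Partition

We now supply the chains that Lemma 11 needs.

**Theorem 12.** Let $S$ be an unknown shore of $G$ with $|\delta(S)|=k$. Given $G,s,t,k$, one can compute in polynomial time a partition of $V$ into $k+1$ chains for which $S$ is a prefix set, with probability at least $2^{-9k-O(\log^2(k+2))}$.

Let $F$ be a rooted forest. For $f\in F$, let $D_f$ be the set of vertices below $f$. These sets contain no terminal, and any two are nested or disjoint. We call $f$ *private to* an edge $x\notin F$ if $\delta(D_f)=\{f,x\}$. An edge is *free for $F$* if it is outside $F$ or is private to some edge.

**Lemma 13.** If $\widehat G$ is connected, one can compute in polynomial time three rooted forests such that each edge that is not a bridge of $\widehat G$ is free for at least one of them.

*Proof.* Work in $\widehat G$. Call two non-bridges equivalent if they are equal or together form a set $\delta(P)$. By Property 7(1) this is an equivalence relation. Choose a representative of each class. Let $K$ consist of all other edges, including the bridges.

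A cycle meets every set $\delta(P)$ in an even number of edges. So it contains no bridge, and it contains all or none of each class. Hence $K$ is acyclic. Every cut with one or two edges meets $K$, so $\widehat G/K$ is 3-edge-connected or has a single vertex.

Double the edges of $\widehat G/K$ and apply Property 8. This gives three spanning trees of $\widehat G/K$ with no edge common to all three. Adding $K$ to each gives three spanning trees of $\widehat G$.

A representative $x$ is missing from one of them, say $F$. If $f\ne x$ is in the class of $x$, then the cut $\{f,x\}$ meets $F$ only in $f$. It therefore equals $\delta(D_f)$, and $f$ is private to $x$. ∎

The next lemma allows a private edge of the cut to be exchanged for an edge outside the forest.

**Lemma 14.** Let $R$ be a shore, and let $f\in\delta(R)$ be private to $x$. Then $x\notin\delta(R)$, and $R\triangle D_f$ is a shore with cut $\delta(R)-f+x$.

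*Proof.* The graph $\widehat G-\delta(R)$ is connected, so it has an edge leaving $D_f$. That edge can only be $x$. Deleting $x$ from this graph leaves exactly two components, $D_f$ and its complement, and adding $f$ joins them again. The claim follows from Property 7(1) and 7(2). ∎

**Ears.** Let $x=ab$ be an edge outside $F$. If $f$ is private to $x$, then $D_f$ contains exactly one of $a,b$.

Let $U(x,a)$ be the largest such set $D_f$ that contains $a$, and let the *anchor* $a^*$ be the upper end of the corresponding edge $f$. If there is no such set, put $U(x,a)=\emptyset$ and $a^*=a$. Define $U(x,b)$ and $b^*$ in the same way. The *ear* of $x$ is the sequence
$$a^*,\quad U(x,a),\quad U(x,b),\quad b^*.$$
Here the vertices of $U(x,a)$ are sorted by increasing number of edges above them that are private to $x$. Those of $U(x,b)$ are sorted by decreasing number. Thus, if $f$ is private to $x$, then $D_f$ is a final segment of $U(x,a)$ or an initial segment of $U(x,b)$. The *interior* of the ear omits the anchors.

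Given $X\subseteq E\setminus F$, call $x\in X$ *outer* if no set $U(x',a')$ with $x'\in X$ contains both ends of $x$. The only edge outside $F$ that leaves $U(x',a')$ is $x'$. So an outer edge $x\ne x'$ has no end in $U(x',a')$. Let $W$ be the set of vertices that lie in the interior of no outer ear.

**Lemma 15.** The sets $U(x,a)$, for outer edges $x$ and their ends $a$, are pairwise disjoint. The anchors of outer edges lie in $W$.

*Proof.* If two of these sets meet, they are nested, say $U(x,a)\subseteq U(x',a')$. Then $a\in U(x',a')$. Since $x$ is outer, this forces $x=x'$, and then $a=a'$.

Suppose that an anchor $a^*$ of an outer edge $x$ lies in some $U(x',a')$. As $a$ equals $a^*$ or lies below it, we again have $a\in U(x',a')$. Hence $(x',a')=(x,a)$. This is impossible, because $a^*\notin U(x,a)$. ∎

**Algorithm 2: Computing $k+1$ chains**

1. If $k=0$, return one chain that lists the component of $s$ first.
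2. Guess one of the three forests $F$ of Lemma 13, and an integer $k_2$ with $0\le k_2\le2k/3$. Put $k_1=k-k_2$.
3. Place each edge outside $F$ in $X$ or in $Y$, independently with probability $1/2$ each.
4. Delete $X$, contract $Y$, and recurse with parameter $k_2$. In the returned chains, expand each contracted vertex in any order, and keep only the vertices of $W$.
5. Run Algorithm 1 on these $k_2+1$ chains with $d=k_1$. Use one hyperedge $\{a^*,b^*\}$ for each outer edge.
6. Turn each track into a new chain by concatenating the interiors of its ears, each read from entry to exit. Insert the interior of every unused outer ear directly after one of its anchors.

By Lemma 15, the output is a partition of $V$ into $k+1$ chains.

Put $Z=\delta(S)$, and let $k\ge1$. Since $\widehat G-Z$ is connected, no edge of $Z$ is a bridge of $\widehat G$. So for one of the three forests, the set $Z_1$ of free edges of $Z$ has size at least $k/3$. Let $Z_2=Z\setminus Z_1$, which is a subset of $F$. With probability at least $1/(3k)$, step 2 selects this forest and $k_2=|Z_2|$. Assume that it does.

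**Lemma 16.** There is a shore $\widetilde S$ such that the following hold with probability at least $2^{-k}$ over step 3.

1. No edge of $Y$ crosses $\widetilde S$. The image of $\widetilde S$ in $(G-X)/Y$ is a shore with cut $Z_2$.
2. The sets $S$ and $\widetilde S$ agree on $W$.
3. Exactly $k_1$ outer ears cross $S$. Along each of them, membership in $S$ changes exactly once.

*Proof.* Apply Lemma 14 in turn to each edge of $Z_1\cap F$. We obtain a shore $\widetilde S$, which is the symmetric difference of $S$ and all the sets $D_f$ with $f\in Z_1\cap F$. Its cut is $Z_2\cup X^*$, where $X^*$ consists of $k_1$ edges outside $F$. Each exchange brings in an edge that was not in the current cut. So distinct edges of $Z_1\cap F$ are private to distinct edges of $X^*$.

The set $F\setminus Z_2$ is acyclic in the connected graph $\widehat G-\delta(\widetilde S)$. Extend it to a spanning tree $F^*$ of that graph. This uses a set $Y^*$ of $k_2$ edges outside $F\cup X^*$. With probability $2^{-k}$ we have $X^*\subseteq X$ and $Y^*\subseteq Y$. Assume this event.

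No edge of $Y$ lies in $\delta(\widetilde S)$, and the tree $F^*$ avoids $X\cup Z_2$. This proves part 1.

Consider a nonempty set $U=U(x,a)$ with $x\in X$. Since $x\notin F^*$, only one edge of $F^*$ leaves $U$, namely the forest edge to $a^*$. So $F^*$ connects $U\cup\{a^*\}$, and this set lies on one side of $\widetilde S$. In particular, no edge of $X^*$ has both ends in $U$. Hence all edges of $X^*$ are outer.

It follows that the sets $D_f$ with $f\in Z_1\cap F$ lie in the interiors of distinct outer ears, all belonging to edges of $X^*$. This proves part 2.

Finally, let $x=ab$ be outer. Each of its two halves, $\{a^*\}\cup U(x,a)$ and $U(x,b)\cup\{b^*\}$, lies on one side of $\widetilde S$. They contain $a$ and $b$ respectively.

If $x\notin X^*$, the halves lie on the same side, and $S$ agrees with $\widetilde S$ on the whole ear. If $x\in X^*$, they lie on opposite sides. Passing from $\widetilde S$ to $S$ then flips at most one set $D_f$ in this ear. That set is a final segment of $U(x,a)$ or an initial segment of $U(x,b)$, so the flip only moves the point at which the side changes. This proves part 3. ∎

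*Proof of Theorem 12.* If $k=0$, then $S$ is the component of $s$, and step 1 is correct.

Otherwise, assume the conclusions of Lemma 16, and assume that the recursive call succeeds for the shore in part 1. By part 2, $S\cap W$ is a prefix set for the chains of step 4. By part 3, exactly $k_1$ hyperedges of step 5 cross it. Here $q+d-1=k$, so Lemma 11 gives aligned tracks with probability at least $4^{-k}$.

A new chain consists of ears inside $S$, then one ear that passes once from $S$ to its complement, and then ears outside $S$. It therefore meets $S$ in a prefix. The tracks contain all $k_1$ crossing ears. So every unused ear lies on the same side as its anchors, and inserting it preserves the prefix property.

A level with parameter $k$ thus succeeds with probability at least $1/(3k\cdot8^k)$. Each level makes one recursive call, whose parameter is at most two thirds of its own. So there are $O(\log(k+2))$ levels, and their parameters sum to at most $3k$. ∎

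### 3.3 Computing Augmenting Sets for Edge Cuts

Let $Z=\delta(S)$ be a minimal edge cut. We guess its size, at the cost of a factor $k$, and from now on call that size $k$. Apply Theorem 12, and then Lemma 11 with the edges of $G$ as hyperedges. With probability at least
$$2^{-9k-O(\log^2(k+2))}\cdot4^{-2k}$$
we obtain $k$ edge-disjoint tracks aligned with $S$.

For a track with entries $u_1,\dots,u_\ell$ and exits $v_1,\dots,v_\ell$, add to $A$ the pairs
$$su_1,\quad v_1u_2,\quad\dots,\quad v_{\ell-1}u_\ell,\quad v_\ell t,$$
omitting those whose ends coincide. None of these pairs crosses $S$, so $Z$ remains a cut. The tracks become $k$ walks from $s$ to $t$ that share no edge of $G$. Hence $Z$ is a minimum cut of $G+A$. This proves Theorem 2 for edge cuts.

### 3.4 Computing Augmenting Sets for Vertex Cuts

Let $Z$ be a minimal vertex cut. Again we guess its size and call it $k$. Let $S$ and $T$ be the components of $s$ and $t$ in $G-Z$.

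The vertices of $Z$ may have large degree, so Theorem 12 does not apply directly. We first find a forest in which they have small degree.

**Lemma 17.** One can compute in polynomial time a graph $G'$ on a set $V'\subseteq V$, and a rooted forest $F$ of $G'$, such that the following hold with probability at least $4^{-k}$.

1. We have $Z\cup\{s,t\}\subseteq V'$. The components of $G'-Z$ are the nonempty intersections of $V'$ with the components of $G-Z$.
2. Each vertex of $Z$ has, in $G'$, a neighbour in $S$ and a neighbour in $T$.
3. Each vertex of $Z$ has degree at most two in $F$.

*Proof.* Take a DFS tree of $G+st$ rooted at $s$, whose first edge is $st$. For $c\notin\{s,t\}$, let $L_c$ be the vertex set of the subtree rooted at $c$. It contains no terminal, and $N(L_c)$ consists of proper ancestors of $c$.

Mark each non-terminal independently with probability $1/2$. Call $L_c$ *dead* if all vertices of $N(L_c)$ are marked.

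*The good event.* Fix $z\in Z$. Let $I_z$ be the tree path that starts at $z$, goes upward, and stops just before the next vertex of $Z\cup\{s,t\}$. The set $I_z-z$ is empty or lies in one component of $G-Z$. So it avoids $S$ or avoids $T$.

The sets $S\cup\{z\}$ and $T\cup\{z\}$ are connected, and each contains a terminal. Hence $N(L_z)$ meets both $S$ and $T$. We can therefore choose $y_z\in N(L_z)$ outside $Z\cup I_z$. This vertex lies above $I_z$, so it belongs to $N(L_c)$ for every $c\in I_z$.

With probability at least $4^{-k}$, all of $Z$ is marked and no $y_z$ is marked. Assume this event. If $L_c$ meets $Z$, then $c\in I_z$ for a topmost vertex $z$ of $L_c\cap Z$. So no dead subtree meets $Z$.

*The graph.* Obtain $G'$ from $G$ by deleting each maximal dead subtree $L$ and making $N(L)$ a clique. The vertices of $N(L)$ survive, by the maximality of $L$. Since $L$ is connected and avoids $Z$, part 1 holds.

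If $z\in Z$ has a neighbour in $L\cap S$, then $L\subseteq S$. As $s\notin L$, the set $N(L)$ contains a vertex of $S$, which becomes adjacent to $z$. The same applies to $T$. This proves part 2.

*The forest.* For a surviving non-terminal $c$, let $\mathrm{low}(c)$ be the highest unmarked vertex of $N(L_c)$. Define a pointer $\pi(c)$ as follows.

- If $c$ has a child $c'$ with $\mathrm{low}(c)\in N(L_{c'})$, choose one and put $\pi(c)=c'$. This child survives. Since $N(L_{c'})\subseteq N(L_c)\cup\{c\}$, we have $\mathrm{low}(c')=\mathrm{low}(c)$.
- Otherwise $c$ is itself adjacent to $\mathrm{low}(c)$. Put $\pi(c)=\mathrm{low}(c)$.

Following pointers from $c$ leads to its proper ancestor $\mathrm{low}(c)$, and so, by induction on depth, to a terminal. The edges $c\,\pi(c)$ thus form a rooted forest $F$ of $G'$. A marked vertex can receive a pointer only from its DFS parent. This proves part 3. ∎

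Assume the conclusions of Lemma 17. The forest $F-Z$ has at most $k+2$ components, and $G'-Z$ has at least two. So there are at most $k$ edges of $G'-Z$ whose addition to $F-Z$ produces the components of $G'-Z$.

Let $J$ consist of the ends of these edges, together with one $G'$-neighbour in $S$ and one in $T$ for each vertex of $Z$. Then $|J|\le4k$ and $J\cap Z=\emptyset$.

Colour each vertex of $G'$ white or black, independently and uniformly. With probability at least $2^{-5k}$, all of $J$ is white and all of $Z$ is black. Assume this event. Let $H$ consist of $F$ and all edges of $G'$ with two white ends. Then $H-Z$ and $G'-Z$ have the same components.

**Lemma 18.** The graph $H$ has a shore $R$ with $|\delta_H(R)|\le k$ such that no component of $G'-Z$ crosses $R$.

*Proof.* Contract each component of $H-Z$ in $H$. The terminals stay distinct, and every vertex is connected to one of them. Take a rooted forest of the contracted graph. Let $R$ be the set of original vertices in the tree of $s$. This is a shore of $H$, and no component of $H-Z$ crosses it.

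Each edge of $\delta_H(R)$ is incident to $Z$. As $Z$ is black, $H$ has at most $2k$ edges incident to $Z$. The $k$ edges that join the vertices of $Z$ to their parents in the chosen forest are among them, and these do not cross $R$. ∎

Guess $|\delta_H(R)|$ and apply Theorem 12 to $H$. On success, $R$ is a prefix set for at most $k+1$ chains.

For each non-terminal $v\in V'$, form a hyperedge $e_v$ from the white neighbours of $v$ in $G'$. If $v\in Z$, then $e_v$ meets both $S$ and $T$, so it crosses $R$. If $v\notin Z$, then $e_v\cup\{v\}$ lies in one component of $G'-Z$, and so on one side of $R$.

Exactly $k$ hyperedges therefore cross $R$. Lemma 11 gives $k$ disjoint tracks aligned with $R$, with probability at least $4^{-2k}$. For each track $e_{v_1},\dots,e_{v_\ell}$, add to $A$ the edges of the path $s,v_1,\dots,v_\ell,t$.

These $k$ paths are internally vertex-disjoint. Each contains exactly one vertex of $Z$. The vertices before it lie in $R$, and those after it lie in $V'\setminus R$. By Lemmas 17 and 18, no component of $G-Z$ meets both $R$ and $V'\setminus R$. So $Z$ still separates $s$ from $t$ in $G+A$, and the $k$ paths show that it is minimum.

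The success probability is at least
$$2^{-2k}\cdot2^{-5k}\cdot2^{-9k}\cdot2^{-4k}\cdot2^{-O(\log^2(k+2))}.$$
This completes the proof of Theorem 2.

### 3.5 Removing the Randomness

A family of subsets of an $M$-element set is *$j$-universal* if every set of at most $j$ elements has all its subsets as traces. Naor, Schulman and Srinivasan [21] construct such a family of size $2^{O(j)}\log M$ in $2^{O(j)}M^{O(1)}$ time.

We use random subsets in step 3 of Algorithm 2, and twice in Section 3.4. Each has to agree with a prescribed pattern on a number of elements that is linear in the current parameter. The pattern depends only on $Z$ and on earlier choices. We can therefore branch over a universal family in place of each random subset, and over all values of every other guess.

Each branch uses $O(\log k)$ universal families, and their parameters sum to $O(k)$. So there are $2^{O(k)}(\log(m+n))^{O(\log k)}$ branches. Theorem 3 follows, since
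$$(\log(m+n))^{O(\log k)}\le2^{O(\log^2k+(\log\log(m+n))^2)}\le2^{O(k)}(m+n)^{o(1)}.$$

## 4 Matching Lower Bound

We now prove Theorem 4. The graph is a binary tree, as in the lower bounds of [2, 3] and the standard tight example for important separators.

Take a complete binary tree of height $k$. Join $s$ to its root, and join every leaf to $t$. Let $\mathcal S$ consist of the sets formed by $s$ and a subtree with $k-1$ nodes that contains the root. Their number is the Catalan number
$$|\mathcal S|=\frac1k\binom{2k-2}{k-1}=\Omega(4^k/k^{3/2}).$$
For $S\in\mathcal S$, the set $\delta(S)$ is a minimal edge cut and $N(S)$ is a minimal vertex cut. Both have size $k$.

**Lemma 19.** A set $A$ is augmenting for at most one of the cuts $\delta(S)$, and for at most one of the cuts $N(S)$, with $S\in\mathcal S$.

*Proof.* Let $S,S'\in\mathcal S$ be distinct, and put $I=S\cap S'$. The set $I$ contains fewer than $k-1$ tree nodes, so $|\delta(I)|=|N(I)|<k$.

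If $\delta(S)$ and $\delta(S')$ are both cuts of $G+A$, then no pair of $A$ crosses $S$ or $S'$. So none crosses $I$, and $\delta(I)$ is a smaller cut.

Suppose that $N(S)$ and $N(S')$ are both cuts of $G+A$. Every vertex outside $S\cup N(S)$ is connected to $t$ in $G-N(S)$, and similarly for $S'$. So a neighbour of $I$ in $G+A$ lies in both $S\cup N(S)$ and $S'\cup N(S')$. Its parent then lies in $I$, where we regard $s$ as the parent of the root. Hence $N(I)$, taken in $G$, is a smaller cut of $G+A$. ∎

For any distribution of $A$, the success probabilities of the cuts of one kind sum to at most $1$. One of them is therefore at most $1/|\mathcal S|$, which proves Theorem 4.

## 5 Applications

This section proves Theorems 5 and 6.

### 5.1 Weighted Cuts and Odd Cycle Transversals

Since weights are positive, a lightest cut $Z$ of cardinality at most $k$ is minimal. Let $M$ exceed the total weight.

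For each set $A$ from Theorem 3, compute a minimum-capacity cut of $G+A$ in which a deletable element of weight $w$ has capacity $M+w$. The result is a lightest cut among those of minimum cardinality in $G+A$, and it is also a cut of $G$. Return the lightest result that has cardinality at most $k$. When $A$ is augmenting for $Z$, the result has cardinality $|Z|$ and is no heavier than $Z$. This settles edge cuts and vertex cuts.

For odd cycle transversals we use the reduction of Reed, Smith and Vetta [25]. In $2^{O(k)}n^{O(1)}$ time, their algorithm finds a set $X$ of at most $k$ vertices with $G-X$ bipartite, or shows that none exists. Fix a proper colouring $\chi$ of $G-X$ with colours $1$ and $2$.

Try each partition $X=X_0\cup X_1\cup X_2$ with $X_1$ and $X_2$ independent. The set $X_0$ is to be deleted, and $X_i$ is to receive colour $i$. Add terminals $s,t$ to $G-X$. Whenever a vertex $v\notin X$ has a neighbour in $X_i$, for $i\in\{1,2\}$, join $v$ to $s$ if $\chi(v)\ne i$, and to $t$ if $\chi(v)=i$.

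Let $Z\subseteq V\setminus X$. On each component of $G-X-Z$, a proper 2-colouring either keeps $\chi$ or reverses it. Neighbours of $s$ must keep their colour, and neighbours of $t$ must change it. So the colouring of $X_1\cup X_2$ extends to $G-X_0-Z$ exactly when $Z$ separates $s$ from $t$.

It therefore suffices to solve at most $3^k$ weighted vertex cut instances, each with cardinality bound $k-|X_0|$, and return the lightest set $X_0\cup Z$. This proves Theorem 5.

### 5.2 Directed Cuts with Few Backward Arcs

Let $Z$ be as in Theorem 6, and let $S$ be the set reachable from $s$ in $G-Z$. By minimality, $Z$ is the set of arcs leaving $S$. We may assume $Z\ne\emptyset$, and we discard all vertices that are unreachable from $s$ in $G$.

Every vertex outside $S$ can now be reached, without entering $S$, from the head of an arc of $Z$. By minimality, every such head reaches $t$ without entering $S$. Thus $S$ is a shore of the underlying undirected multigraph, and its cut has $d\le k+b$ edges.

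As in Section 3.3, we obtain $d$ disjoint tracks aligned with $S$, with probability $2^{-O(k+b)}$. Guess which tracks contain an arc of $Z$, at the cost of a factor $2^d$, and discard the others.

From each remaining track, remove the arcs that point from exit to entry. Its arc of $Z$ is not removed, so the track stays aligned. Add arcs from $s$ to its first entry, from each exit to the next entry, and from its last exit to $t$.

No added arc leaves $S$. We obtain $|Z|$ directed walks from $s$ to $t$ that share no arc of $G$, so $Z$ is a minimum cut of $G+A$. In an Eulerian digraph exactly $|Z|$ arcs enter $S$, so we may take $b=k$. This proves Theorem 6.
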